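\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\PP}{\mathcal P^+}
\newcommand{\MP}{\mathit{MP}}

\title{Hankel determinants of path generating functions with arbitrary shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A19; Secondary 05A15, 11C20, 15A15}
\keywords{Hankel determinants, Motzkin paths, Motzkin prefix numbers, Pad\'e approximants, Euler--Frobenius polynomials}

\begin{document}

\begin{abstract}
We evaluate, for every shift $m\ge0$, the Hankel determinants of generating functions for non-negative three-step paths with a fixed starting height and a free, weighted end point. Krattenthaler and Yaqubi had treated $m=0$ and $m=1$. Up to an explicit factor, the result is a determinant of size at most $(m+1)/2$, whatever the starting height and the size of the original matrix. We deduce exactly when these determinants vanish, and we find the denominator of their generating function in lowest terms. Four conjectures of Cigler follow by specialisation.
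\end{abstract}

\maketitle

\section{Introduction}

Many sequences that count lattice paths have remarkably simple Hankel determinants. The simplicity is usually lost once the sequence is shifted by more than one or two places. In this article we consider a family for which all shifts can be handled.

A \emph{three-step path} is made of steps $(1,1)$, $(1,0)$ and $(1,-1)$. We call it \emph{non-negative} if it has no point below the horizontal axis. The \emph{Motzkin prefix number} $\MP_r$ counts the non-negative paths of length $r$ that start at the origin, and it satisfies
\[
\det_{0\le i,j\le n-1}(\MP_{i+j})=1. \tag{1.1}
\]
Following \cite{CK,KY}, give the three steps the weights $1$, $x+y$ and $xy$, respectively, and let $\PP_r(k,l)$ be the total weight of the non-negative paths from $(0,k)$ to $(r,l)$. We mark the final height by a further variable $z$. For fixed $k\ge0$, put
\[
S_r=\sum_{l\ge0}z^l\,\PP_r(k,l),\qquad D_m(n)=\det_{0\le i,j\le n-1}(S_{i+j+m}). \tag{1.2}
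\]
Empty determinants equal $1$. Throughout, we write
\[
\begin{gathered}
K=k+1,\qquad q=xy,\qquad Q=q^K,\qquad \zeta=(-z)^K,\qquad c=\frac{(x+z)(y+z)}z,\\
f_N=\frac{x^{KN}-y^{KN}}{x^K-y^K},\qquad
\varepsilon(N,\alpha)=(-1)^{N\binom K2}q^{K^2\binom{N+1}2-KN\alpha}.
\end{gathered} \tag{1.3}
\]
Krattenthaler and Yaqubi obtained (1.1) as a special case of evaluations of $D_0(n)$ and $D_1(n)$ at $z=1$. For $k\ge1$ these read as follows.

\begin{theorem}[{\cite[Theorems 3 and 4]{KY}}]
Let $z=1$ and $n\ge1$. If $n=KN+1-\alpha$ with $\alpha\in\{0,1\}$, then $D_0(n)=\varepsilon(N,\alpha)$. If $n=KN+1-\alpha$ with $\alpha\in\{0,1,2\}$, then
\[
D_1(n)=\varepsilon(N,\alpha)\times\begin{cases}
(1+x)(1+y)f_{N+1},&\alpha=0,\\
f_{N+1}+(-1)^kf_N,&\alpha=1,\\
(-1)^k(1+x)(1+y)f_N,&\alpha=2.
\end{cases}
\]
For all other $n$ the respective determinant vanishes.
\end{theorem}

The case $z=0$, in which the end point is fixed, had been settled for $m\le1$ by Cigler and Krattenthaler \cite{CK}. Chern and Shi \cite[Theorems 1.3 and 1.4]{CS} recently extended it to $m=2$, and to two residue classes of $n$ when $m\le k+1$. They start from a formula of Christoffel type \cite{Kr}, which gives a determinant of size $k+m$, and reduce that to size $m$. Han and Yang \cite{HY} express the shifts $1$, $2$ and $-1$ of an arbitrary sequence through its Hankel continued fraction. Yaqubi and Mirzavaziri \cite{YM} evaluate the shifts $3$ and $4$ for the numbers $\MP_r$. For paths with a special weight on the axis, see \cite{CS,Su,Yu}. For general $m$, Cigler \cite{Ci1} has conjectured the form of the generating function of the determinants when $z=0$ or $k=0$.

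Our main result covers all $k$, $m$, $n$ and $z$. Let $\xi$ be a variable, and define $X$ and $Y$ by $X+Y=x+y+\xi$ and $XY=xy$. For $N\in\mathbb Z$ put
\[
F_N(\xi)=\frac{X^{KN}-Y^{KN}}{X^K-Y^K}. \tag{1.4}
\]
This is a polynomial in $\xi$ with $F_N(0)=f_N$. Define $h_p$ and $h_p^*$, which depend on $N$, by
\[
\frac{F_N(\xi)}{F_{N+1}(\xi)}=\sum_{p\ge0}h_p\xi^p,\qquad
\frac{F_{N+1}(\xi)}{F_N(\xi)}=\sum_{p\ge0}h^*_p\xi^p. \tag{1.5}
\]
Coefficients of power series with negative index, and sums with negative upper limit, are zero.

\begin{theorem}
Let $k,m,n\ge0$. Choose integers $N\ge0$, $\alpha$ and $\beta$ with
\[
n=KN+1-\alpha,\qquad \alpha+\beta=m+1,\qquad |\alpha-\beta|\le K. \tag{1.6}
\]
If $\alpha<0$ or $\beta<0$, then $D_m(n)=0$. Otherwise
\[
D_m(n)=\varepsilon(N,\alpha)\,(z^kc^{\beta-1})^{1-\alpha}f_{N+1}^m
\det_{0\le i,j\le\alpha-1}\Bigg(1-\zeta\sum_{p=0}^{m-1-i-j}(-c)^ph_p\Bigg), \tag{1.7}
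\]
and, if $N\ge1$, also
\[
D_m(n)=(-1)^{\binom{m+1}2+K(\alpha-1)}\varepsilon(N,\alpha)\,(zc^{1-\beta})^{\alpha-1}f_N^m
\det_{0\le i,j\le\beta-1}\Bigg(\zeta-\sum_{p=0}^{m-1-i-j}(-c)^ph^*_p\Bigg). \tag{1.8}
\]
\end{theorem}

\begin{corollary}
Let $k,m,n\ge0$, and define integers $N$, $\alpha$ and $\beta$ by
\[
n=KN-\alpha,\qquad \alpha+\beta=m,\qquad -K<\beta-\alpha\le K. \tag{1.9}
\]
If $\alpha<0$ or $\beta<0$, then the determinant on the left of \textup{(1.10)} vanishes. Otherwise
\[
\det_{0\le i,j\le n-1}\big(\PP_{i+j+m}(0,k)\big)
=(-1)^{N\binom K2+\alpha(\beta+k)}q^{K^2\binom N2-K(N-1)\alpha}f_{N+1}^m
\det_{0\le i,j\le\alpha-1}(h_{m-1-i-j}). \tag{1.10}
\]
\end{corollary}

\begin{remarks}
(1) A choice as in (1.6) always exists: take $N=\lfloor(2n+m+k)/(2K)\rfloor$. One of the two determinants in (1.7) and (1.8) has size at most $(m+1)/2$. For $m\le1$ and $z=1$ we recover Theorem~1.

(2) These are identities of rational functions in $x,y,z$. Formula (4.3) below is a version without division by $f_N$, $f_{N+1}$ or $c$.
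\end{remarks}

We call $\mu=\min(\alpha,\beta)$ the \emph{depth} of $n$, where we use (1.6) if $z\ne0$ and (1.9) if $z=0$. In both cases $\alpha$ is a member of its residue class modulo $K$ nearest to $(\alpha+\beta)/2$. Hence the depth depends only on $n$ modulo $K$. It is non-negative exactly for $n\equiv1,0,\dots,-m$ if $z\neq0$, and for $n\equiv0,-1,\dots,-m$ if $z=0$. The next two theorems show that the vanishing in Theorem~2 is the only vanishing, and they identify the shortest linear recurrence for the normalised determinants
\[
d(n)=q^{-\binom n2}D_m(n).
\]
In both theorems, $x$ and $y$ are indeterminates, and $z$ is an arbitrary complex number or a third indeterminate.

\begin{theorem}
For $n\ge1$, we have $D_m(n)=0$ if and only if the depth of $n$ is negative. On a residue class of depth $\mu\ge0$,
\[
d(n)=(-q)^{N\binom K2}\sum_{j=0}^m\pi_j(N)\,(x^jy^{m-j})^{KN}, \tag{1.11}
\]
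where $\pi_j$ is a non-zero polynomial of degree exactly $\min\{j(m-j),\,\mu(m-\mu)\}$.
\end{theorem}

\begin{theorem}
For all $k,m\ge0$,
\[
\sum_{n\ge0}d(n)u^n=\frac{R(u)}{\prod_{j=0}^m\Big(1-(-q)^{\binom K2}(x^jy^{m-j})^Ku^K\Big)^{1+j(m-j)}}, \tag{1.12}
\]
where $R$ is a polynomial, and this fraction is in lowest terms. The degree of $R$ is $K\binom{m+1}3+km$ if $z=0$. It is $K\binom{m+1}3+km+1$ if $z\ne0$ and $k+m\ge1$.
\end{theorem}

The proof of Theorem~2 has two steps. We first replace the generating function of the $S_r$ by a rational approximant with $n+\alpha$ poles (Section~2). We then pass from the subsets of $n$ poles to their complements, which turns a determinant of size $n$ into one of size $\alpha$. This duality and two other auxiliary results are in Section~3. Theorems~2, 4 and~5 are proved in Sections~4, 5 and~6. Section~7 contains specialisations, among them Cigler's conjectures.

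\section{Elementary facts about the path generating functions}

Let $T(\xi)=X^K+Y^K$, a monic polynomial of degree $K$. We have $F_0=0$, $F_1=1$ and $F_{N+1}=TF_N-QF_{N-1}$, so $F_{N+1}$ is monic of degree $KN$ for $N\ge0$. From (1.4) we read off that
\[
tF_{N+1}-QF_N=t^{N+1}\qquad\text{whenever } t+Q/t=T(\xi). \tag{2.1}
\]
Multiplying the instances $t$ and $Q/t$ gives
\[
F_{N+1}^2-TF_NF_{N+1}+QF_N^2=Q^N. \tag{2.2}
\]
In particular, $F_N$ and $F_{N+1}$ are coprime. Moreover,
\[
F_{-N}=-Q^{-N}F_N\qquad\text{and}\qquad T(-c)=\zeta+Q/\zeta, \tag{2.3}
\]
the latter because $\{X,Y\}=\{-z,-q/z\}$ at $\xi=-c$.

\begin{lemma}
For $N\ge0$ we have, as series in $1/\xi$,
\[
\sum_{r\ge0}(-1)^rS_r\,\xi^{-r-1}=\frac{(-1)^K}z\cdot\frac{\zeta F_{N+1}-QF_N}{(\xi+c)F_{N+1}}+O\big(\xi^{-(2N+1)K-1}\big).
\]
\end{lemma}

\begin{proof}
Appending a step to a path multiplies its weight by $z+x+y+q/z=c$, except that a down-step is forbidden at height $0$. Thus
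\[
S_0=z^k,\qquad S_{r+1}=cS_r-\frac qz\,\PP_r(k,0). \tag{2.4}
\]
(For $z=1$ this is \cite[Lemma 8]{KY}.) The series $G=\sum_r\PP_r(0,0)w^{r+1}$ satisfies $G=w(1+(x+y)G+qG^2)$. Cutting a path at its first visits to the heights $k-1,\dots,0$ gives $\sum_r\PP_r(k,0)w^{r+1}=q^kG^K$. Put $w=-1/\xi$ and $v=-qG$. Then $v=O(1/\xi)$ and $v+q/v=x+y+\xi$, and (2.4) yields
\[
\sum_{r\ge0}(-1)^rS_r\,\xi^{-r-1}=\frac{(-1)^K}z\cdot\frac{\zeta-v^K}{\xi+c}.
\]
By (2.1), $v^K-QF_N/F_{N+1}=v^{K(N+1)}/F_{N+1}=O(\xi^{-(2N+1)K})$.
\end{proof}

\section{Three determinant lemmas}

The first lemma is a form of the well-known duality between particles and holes for orthogonal polynomials on a finite set, cf.\ \cite{Bo}. Reciprocity laws of the same kind for bounded paths appear in \cite{CK2}.

\begin{lemma}
Let $B$ be a monic polynomial with distinct non-zero zeros $\xi_1,\dots,\xi_L$. Let $A$ and $\tilde A$ be polynomials with $A(\xi_i)\tilde A(\xi_i)=\kappa\ne0$ for all $i$. For $r\in\mathbb Z$ put
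\[
a_r=\sum_{i=1}^L\frac{A(\xi_i)}{B'(\xi_i)}\xi_i^r,\qquad
\tilde a_r=\sum_{i=1}^L\frac{\tilde A(\xi_i)}{B'(\xi_i)}\xi_i^r.
\]
Then $\det_{0\le i,j\le n-1}(a_{i+j+m})$ vanishes for $n>L$, and for $0\le n=L-\alpha\le L$ it equals
\[
(-1)^{\binom L2+Lm}\kappa^{-\alpha}B(0)^m\prod_{i=1}^LA(\xi_i)\cdot\det_{0\le i,j\le\alpha-1}(\tilde a_{i+j-m}).
\]
\end{lemma}

\begin{proof}
Let $v_I$ be the Vandermonde product of the $\xi_i$ with $i\in I$. By the Cauchy--Binet formula, the determinant is
\[
\sum_{|I|=n}v_I^2\prod_{i\in I}\frac{A(\xi_i)\xi_i^m}{B'(\xi_i)}.
\]
This sum is empty for $n>L$. If $J$ is the complement of $I$, then
\[
v_I^2=(-1)^{\binom L2}v_J^2\prod_{i=1}^LB'(\xi_i)\prod_{j\in J}B'(\xi_j)^{-2}.
\]
The summand therefore equals
\[
(-1)^{\binom L2}\prod_{i=1}^LA(\xi_i)\xi_i^m\cdot v_J^2\prod_{j\in J}\frac{\tilde A(\xi_j)\xi_j^{-m}}{\kappa B'(\xi_j)}.
\]
Now sum over $J$ and apply the Cauchy--Binet formula once more.
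\end{proof}

For a power series $A$, let $[A]_\alpha$ be the $m\times\alpha$ matrix whose $(i,j)$-entry is the coefficient of $\xi^i$ in $\xi^jA$, for $0\le i<m$ and $0\le j<\alpha$. Let $\langle w\rangle_\alpha$ be the row $(1,w,\dots,w^{\alpha-1})$.

\begin{lemma}
Let $A$ and $B$ be power series with $B(0)\ne0$, let $A/B=\sum_pa_p\xi^p$, and let $\alpha,\beta\ge0$. If $\alpha+\beta=m$, then
\[
\det\big([B]_\beta\ \ [A]_\alpha\big)=(-1)^{\binom\alpha2}B(0)^m\det_{0\le i,j\le\alpha-1}(a_{m-1-i-j}). \tag{3.1}
\]
If $\alpha+\beta=m+1$ and $\kappa w\ne0$, then
\begin{multline*}
\det\begin{pmatrix}\kappa\langle w\rangle_\beta&\kappa'\langle w\rangle_\alpha\\ [B]_\beta&[A]_\alpha\end{pmatrix}\\
=(-1)^{\binom\alpha2+m}w^{m-\alpha\beta}\kappa^{1-\alpha}B(0)^m\det_{0\le i,j\le\alpha-1}\Bigg(\kappa'-\kappa\sum_{p=0}^{m-1-i-j}w^pa_p\Bigg). \tag{3.2}
\end{multline*}
\end{lemma}

\begin{proof}
Multiplication by $B$ acts on the $m$ rows of coefficients by a triangular matrix of determinant $B(0)^m$. So we may assume $B=1$. Then (3.1) follows by expanding along the first $\beta$ columns and reversing the remaining rows.

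For (3.2), let $\rho$ be the top row and $\rho_0,\dots,\rho_{m-1}$ the other rows. For $0\le r\le m$ put $R_r=w^{-r}(\rho-\kappa\sum_{p<r}w^p\rho_p)$. Since $R_0=\rho$ and $R_r-wR_{r+1}=\kappa\rho_r$, our determinant is $(-w/\kappa)^m\det(R_0,\dots,R_m)$. In column $j$ of the left block, $R_r$ has the entry $\kappa w^{j-r}$ if $r\le j$, and $0$ otherwise. In column $j$ of the right block it has the entry $w^{j-r}(\kappa'-\kappa\sum_{p<r-j}w^pa_p)$. Expand along the left block and put $r=m-i$ in the remaining rows.
\end{proof}

The third lemma concerns the polynomials
\[
\Phi_{m,\nu}(t)=(1-t)^m\det_{0\le i,j\le\nu-1}\Big([\theta^{m-1-i-j}]\,\frac1{1-te^\theta}\Big).
\]
Up to normalisation, they are the generalised Euler--Frobenius polynomials of Hermite spline interpolation. The lemma, and the idea of proving it by total positivity, are due to Lipow and Schoenberg \cite{LS}. We use two standard facts.
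\begin{itemize}
\item The minor of $P=\big(\binom ij\big)_{i,j\ge0}$ with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ is non-negative, and it is positive if $i_a\ge j_a$ for all $a$ \cite{GV}.
\item If all minors of a real square matrix are non-negative, then its eigenvalues are real and non-negative \cite{GK}.
\end{itemize}

\begin{lemma}
For $0\le2\nu\le m$ we have $\Phi_{m,\nu}(t)=Ct^\nu\prod_{i=1}^{m-2\nu}(1-(-1)^\nu\tau_it)$ with $C\ne0$ and all $\tau_i>0$. In particular, the coefficient of $t^j$ is non-zero for $\nu\le j\le m-\nu$.
\end{lemma}

\begin{proof}
Apply (3.1) with $B=1-te^\theta$ and $A=1$, expand along the last $\nu$ columns, and rescale rows and columns by factorials. This shows that $\Phi_{m,\nu}$ is a non-zero multiple of
\[
\det(\delta_{i,j}-tP_{i,j})_{\nu\le i<m,\ 0\le j<m-\nu}.
\]
Consider the integer intervals $L=[0,\nu)$, $J=[\nu,m-\nu)$ and $U=[m-\nu,m)$. The determinant equals $\pm t^\nu\det P_{U,L}\,\det(1-tZ)$, where $Z=P_{J,J}-P_{J,L}P_{U,L}^{-1}P_{U,J}$ is a Schur complement. For subsets $I,I'\subseteq J$ of equal size,
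\[
\det Z_{I,I'}=(-1)^{\nu|I|}\det P_{I\cup U,\,L\cup I'}\big/\det P_{U,L}.
\]
Hence $(-1)^\nu Z$ has non-negative minors and a positive determinant. Its eigenvalues $\tau_i$ are therefore positive.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}[Proof of Theorem 2]
We use Lemma~7 with
\[
B=(\xi+c)F_{N+1},\qquad A=\zeta F_{N+1}-QF_N,\qquad \tilde A=\zeta^{-1}F_{N+1}-F_N.
\]
Here $L=KN+1=n+\alpha$. The zeros of $F_{N+1}$ are among the simple zeros $2\sqrt q\cos\frac{j\pi}{K(N+1)}-x-y$ of $(X^{K(N+1)}-Y^{K(N+1)})/(X-Y)$. So the zeros of $B$ are distinct and non-zero. By (2.2) and (2.3),
\[
A\tilde A=Q^N+(T(\xi)-T(-c))F_NF_{N+1}\equiv Q^N\pmod B,
\]
and thus $\kappa=Q^N$.

At infinity we have $A/B=\sum_{r\ge0}a_r\xi^{-r-1}$. Lemma~6 therefore gives $(-1)^rS_r=(-1)^Kz^{-1}a_r$ for $r<(2N+1)K$. The largest index in $D_m(n)$ is $2n+m-2=2KN+\beta-\alpha-1$, which lies in this range. Hence
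\[
D_m(n)=(-1)^{(m+K)n}z^{-n}\det_{0\le i,j\le n-1}(a_{i+j+m}). \tag{4.1}
\]
If $\alpha<0$, this vanishes. From now on let $\alpha\ge0$.

We compute $\prod_iA(\xi_i)$ from (2.1). First, $A(-c)=\zeta^{N+1}$. Next, for each $j=1,\dots,N$, exactly $K$ zeros of $F_{N+1}$ satisfy $T=t+Q/t$ with $t=\sqrt Q\,e^{\pi\sqrt{-1}\,j/(N+1)}$. At these zeros $A=-QF_N=t^{N+1}=(-1)^j\sqrt Q^{\,N+1}$. Consequently
\[
\prod_iA(\xi_i)=\zeta^{N+1}(-Q)^{K\binom{N+1}2}.
\]

Put $E_l=1-\zeta\sum_{p<l}(-c)^ph_p$. We claim that
\[
\tilde a_r=\zeta^{-1}(-c)^rE_{-r}\qquad\text{for all }r<K. \tag{4.2}
\]
Indeed, $\tilde A/B=(\zeta^{-1}-F_N/F_{N+1})/(\xi+c)$. At infinity this is $\zeta^{-1}/(\xi+c)+O(\xi^{-K-1})$, which gives (4.2) for $0\le r<K$. At the origin it equals $-\sum_{l\ge0}\tilde a_{-l-1}\xi^l$, which gives (4.2) for $r<0$.

For $i,j<\alpha$ we have $i+j-m\le\alpha-\beta-1<K$. So (4.2) applies to every entry of the dual determinant, and
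\[
\det_{0\le i,j\le\alpha-1}(\tilde a_{i+j-m})=\zeta^{-\alpha}(-c)^{-\alpha\beta}\det_{0\le i,j\le\alpha-1}(E_{m-i-j}).
\]
If $\beta<0$, then the rows $i=m$ and $i=m+1$ occur and both consist of ones, so $D_m(n)=0$.

Otherwise we insert everything in (4.1). The powers of $z$, $c$ and $q$ are
\[
z^{K(N+1-\alpha)-n}=z^{k(1-\alpha)},\qquad c^{m-\alpha\beta}=c^{(\beta-1)(1-\alpha)},\qquad q^{K^2\binom{N+1}2-KN\alpha}.
\]
The exponent of $-1$ is
\[
\big(m(n+L)+\alpha\beta\big)+K(n+N+1-\alpha)+\Big(\tbinom L2+K\tbinom{N+1}2\Big).
\]
Its first two terms are even. The third has the parity of $N\binom K2$, because $\binom L2=K^2\binom{N+1}2-N\binom K2$. This proves (1.7).

Now consider the determinant of size $m+1$
\[
W_N=\det\begin{pmatrix}\zeta\langle-c\rangle_\beta&\langle-c\rangle_\alpha\\ [F_{N+1}]_\beta&[F_N]_\alpha\end{pmatrix}.
\]
By (3.2), and since $K^2\binom{N+1}2-KN\alpha=\binom n2+N\binom K2-\binom\alpha2$, formula (1.7) is equivalent to
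\[
d(n)=(-1)^{\alpha\beta+K(\alpha-1)}(-q)^{N\binom K2-\binom\alpha2}z^{\alpha-1}W_N. \tag{4.3}
\]
If we interchange the two blocks of columns of $W_N$ and apply (3.2) with $B=F_N$, we obtain (1.8).
\end{proof}

\begin{proof}[Proof of Corollary 3]
Let $N,\alpha,\beta$ be as in (1.9). Then $(N,\alpha+1,\beta)$ satisfies (1.6), which settles the cases $\alpha<-1$ and $\beta<0$. In the other cases, apply (4.3) to this triple, move the factor $z^\alpha$ into the top row, and let $z\to0$.

We have $zc\to q$ and $\beta-1<\alpha+K$. So the top row tends to zero if $\alpha=-1$, and to $(0,\dots,0,(-q)^\alpha)$ if $\alpha\ge0$. In the latter case
\[
d(n)\big|_{z=0}=(-1)^{\alpha(\beta+k)}(-q)^{N\binom K2-\binom\alpha2}V_N,\qquad
V_N=\det\big([F_{N+1}]_\beta\ \ [F_N]_\alpha\big). \tag{4.4}
\]
It remains to use (3.1) and the relation $\PP_r(k,0)=q^k\PP_r(0,k)$, which comes from reading paths backwards.
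\end{proof}

\section{Proof of Theorem 4}

From here on, $X$ and $Y$ are the power series in $\xi$ with constant terms $x$ and $y$. Each coefficient of $F_N$ has the form $p(N)x^{KN}+\tilde p(N)y^{KN}$ with polynomials $p$ and $\tilde p$. Hence the right-hand sides of (4.3) and (4.4) have the form (1.11) for all $N\in\mathbb Z$. The polynomials $\pi_j$ are determined by the values at large $N$.

For $0\le\nu\le m$, an integer $\lambda\ne0$, and parameters $\eta$ and $\delta$, define
\[
\sum_{p\ge0}e_p\xi^p=\frac{F_{\lambda-1}/F_\lambda-\eta}{1+\delta\xi},\qquad
\Delta_\nu(\lambda)=f_\lambda^m\det_{0\le i,j\le\nu-1}(e_{m-1-i-j}).
\]

\begin{lemma}
On a residue class of depth $\mu\ge0$ we have, for $N\ge1$,
\[
d(n)=C(-q)^{N\binom K2}\times\begin{cases}\Delta_\mu(N+1),&\alpha\le\beta,\\ Q^{mN}\Delta_\mu(-N),&\alpha>\beta,\end{cases}
\]
where $C$ does not depend on $N$. If $z=0$, then $\eta=\delta=0$ and $\pm C$ is a power of $q$. If $z\ne0$, then $\pm C$ is a product of powers of $q$, $z$ and $c$, we have $\delta=1/c$, and $\eta$ is $1/\zeta$ in the first case and $\zeta/Q$ in the second.
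\end{lemma}

\begin{proof}
Let $z\ne0$. Since $2\mu\le m+1$, all the indices $p=m-1-i-j$ are non-negative. If $\alpha\le\beta$, the entries in (1.7) are $-\zeta(-c)^pe_p$ with $\lambda=N+1$. If $\alpha>\beta$, then (2.3) gives $F_{N+1}/F_N=QF_{-N-1}/F_{-N}$ and $f_N=-Q^Nf_{-N}$. So the entries in (1.8) are $-Q(-c)^pe_p$ with $\lambda=-N$.

For $z=0$, apply (3.1) to $V_N$, after interchanging the blocks if $\alpha>\beta$.
\end{proof}

Put $\gamma=y^{-K}-x^{-K}$, $\ell_1=2K/(x-y)$ and
\[
e^\circ(\xi)=\sum_{p\ge0}e^\circ_p\xi^p=\frac{Y^{-K}-\eta}{1+\delta\xi}.
\]

\begin{lemma}
We have $\Delta_\nu(\lambda)=(y^K-x^K)^{-m}\sum_{j=0}^m\Pi_j(\lambda)(x^jy^{m-j})^{K\lambda}$, where the $\Pi_j$ are polynomials with the following properties.

\textup{(a)} $\deg\Pi_j\le\nu(m-\nu)$. If $2\nu\le m$, then the coefficient of $\lambda^{\nu(m-\nu)}$ in $\sum_j\Pi_jt^j$ is $\gamma^\nu\ell_1^{\nu(m-\nu)}\Phi_{m,\nu}(t)$.

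\textup{(b)} If $2j\le m$, then $\deg\Pi_j\le j(m-j)$. The coefficient of $\lambda^{j(m-j)}$ in $\Pi_j$ is zero if $\nu<j$. Otherwise it is
\[
C_j\,\gamma^j\ell_1^{j(m-j)}\det_{0\le a,b\le\nu-j-1}(e^\circ_{m-2j-1-a-b}), \tag{5.1}
\]
where $C_j$ is a non-zero rational number that does not depend on $\nu$.
\end{lemma}

\begin{proof}
Write $(X/Y)^K=(x/y)^K\exp\ell(\xi)$. Then $\ell(\xi)=\ell_1\xi+\cdots$. With $t=(x/y)^{K\lambda}$ we have $f_\lambda=y^{K\lambda}(1-t)/(y^K-x^K)$ and
\[
\sum_pe_p\xi^p=e^\circ(\xi)+\frac{Y^{-K}-X^{-K}}{1+\delta\xi}\cdot\frac{t\exp(\lambda\ell)}{1-t\exp(\lambda\ell)}. \tag{5.2}
\]
Regard $t$ and $\lambda$ as independent variables, and put $\Pi=(1-t)^m\det(e_{m-1-i-j})$. By (3.1) with $B=1-t\exp(\lambda\ell)$, this is a polynomial in $\lambda$ and $t$, of degree at most $m$ in $t$. Let $\Pi_j$ be the coefficient of $t^j$.

By (5.2), $e_p$ has degree at most $p$ in $\lambda$. For $p\ge1$, its coefficient of $\lambda^p$ is $\gamma\ell_1^p[\theta^p](1-te^\theta)^{-1}$. This gives (a).

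For (b), expand in powers of $t$, and split the matrix as $M_0+M_1$ according to (5.2). The determinant is a signed sum of products of a minor of $M_1$ and the complementary minor of $M_0$. The matrix $M_0$ is free of $t$ and $\lambda$. A minor of $M_1$ of size $r$ is divisible by $t^r$. Its degree in $\lambda$ is at most $r(m-r)$, and is smaller unless it is the top left minor.

Only sizes $r\le j$ contribute to $\Pi_j$, and $r(m-r)<j(m-j)$ for $r<j\le m/2$. So $\deg\Pi_j\le j(m-j)$, and only the top left minor of size $j$ contributes to the coefficient of $\lambda^{j(m-j)}$. This yields (5.1) with
\[
C_j=\det_{0\le a,b\le j-1}\frac1{(m-1-a-b)!}.
\]
This number is a non-zero multiple of the minor of $P$ with rows $m-j,\dots,m-1$ and columns $0,\dots,j-1$, so it is not zero.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Put $\sigma=x+y+\xi$ and $\Bbbk=\mathbb C(q,z)$. We view $F_N$ and $Y$ as algebraic functions of $\sigma$ over $\Bbbk$, and we note that $x+y$ is transcendental over $\Bbbk$. For such functions $g_0,\dots,g_{r-1}$, the determinant $\det([\xi^i]g_j)$ is a non-zero multiple of their Wronskian at $\sigma=x+y$. It is therefore non-zero if the $g_j$ are linearly independent over $\Bbbk$.

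\emph{Non-vanishing.} Let $n\ge1$ have non-negative depth. Then $\alpha\le KN=\deg F_{N+1}$. Since $F_N$ and $F_{N+1}$ are coprime, the polynomials $\sigma^jF_{N+1}$ $(j<\beta)$ and $\sigma^jF_N$ $(j<\alpha)$ are linearly independent. Unitriangular column operations replace $\xi^j$ by $\sigma^j$ in $V_N$ and $W_N$. This shows that $V_N\ne0$.

In $W_N$, the same operations replace $-c$ by $-z-q/z$, so the top row becomes a non-zero vector over $\Bbbk$. Further invertible column operations over $\Bbbk$ turn it into a unit vector. What remains is the Wronskian of $m$ independent polynomials, so $W_N\ne0$.

\emph{Degrees.} By Lemma~10 it suffices to show that $\deg\Pi_j=\min\{j(m-j),\mu(m-\mu)\}$ for $\nu=\mu$. The second case of that lemma merely exchanges $j$ and $m-j$. Since $\Delta_\mu$ is symmetric in $x$ and $y$, we may assume $2j\le m$.

If $j>\mu$, the claim follows from Lemma~11(a) and Lemma~9.

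Let $j\le\mu$. By (3.1), the determinant in (5.1) is a non-zero multiple of the Wronskian of
\[
\sigma^a\quad(0\le a<m-\mu-j),\qquad \sigma^bg\quad(0\le b<\mu-j).
\]
Here $g=Y^{-K}$ if $z=0$, and $g=(Y^{-K}-\eta)/(\sigma+z+q/z)$ if $z\ne0$. The function $Y^K$ is not rational in $\sigma$, because it differs from its conjugate $X^K$. Hence these functions are linearly independent, and (5.1) is not zero.
\end{proof}

\section{Proof of Theorem 5}

We define $d(n)=d(n;z)$ for all $n\in\mathbb Z$ by (1.6) and (4.3), allowing negative $N$, and with the value $0$ if $\alpha<0$ or $\beta<0$. This is a polynomial in $z$, since $zc$ is one and $\beta-1\le\alpha-1+K$. If $|\alpha-\beta|=K$, there are two choices in (1.6). The two expressions are exponential polynomials in $N$ that agree for large $N$, so they agree always. Put $M=k+m$.

\begin{lemma}
We have $d(n)=0$ for $-M<n<0$. Moreover, $d(-M)$ is $\pm z^M$ times a power of $q$, and $d(-M-1;0)$ is $\pm1$ times a power of $q$.
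\end{lemma}

\begin{proof}
Replacing $(N,\alpha,\beta)$ by $(-N-1,\beta,\alpha)$ replaces $n$ by $-n-M$. Replacing $z$ by $q/z$ fixes $c$ and turns $\zeta$ into $Q/\zeta$. If we do both, then by (2.3) the determinant $W_N$ gets multiplied by $\pm Q^{\alpha-m(N+1)}\zeta^{-1}$. Hence, for some integer $e$ depending on $n$,
\[
d(-n-M;z)=\pm q^ez^Md(n;q/z). \tag{6.1}
\]
We have $d(0)=1$, and $d(1)=S_m$ is monic of degree $M$ in $z$. This proves the last two assertions.

Let $-M<n<0$ and $\alpha,\beta\ge0$. By (6.1) we may assume $N\ge0$. Then $\alpha\ge2$, and so $m\ge1$. The polynomials $\xi^jF_{N+1}$ $(j<\beta)$ and $\xi^jF_N$ $(j<\alpha)$ have degree at most $KN+\beta-1=n+m-1\le m-2$. So the last row of $W_N$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem 5]
By Theorem~4, the two-sided sequence $(d(n))_{n\in\mathbb Z}$ satisfies the linear recurrence given by the denominator in (1.12). Hence $R$ is a polynomial, and the expansion of (1.12) at infinity is $-\sum_{n\ge1}d(-n)u^{-n}$; see \cite[Proposition 4.2.3]{St}. By Lemma~12, the first non-zero term of this expansion has $n=M$ if $z\ne0$ and $M\ge1$, and it has $n=M+1$ if $z=0$. The denominator has degree $K\big(m+1+\binom{m+1}3\big)$. This gives the degree of $R$.

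Let $u_0$ be a zero of the $j$-th factor of the denominator. We must show that $R(u_0)\ne0$. By symmetry we may assume $2j\le m$.

Since $d(n)$ is homogeneous of degree $Mn$ in $x,y,z$, all non-zero values of $z$ behave like an indeterminate $z$. Since $R(u_0)$ is a polynomial in $z$, it is then enough to treat $z=0$.

So let $z=0$. By (4.4) and (3.1), for every pair $\alpha,\beta\ge0$ allowed by (1.9),
\[
d(KN-\alpha)=\pm q^{-\binom\alpha2}(-q)^{N\binom K2}\Delta_\alpha(N+1),
\]
with $\eta=\delta=0$ and a sign independent of $N$. Put $m'=m-2j$, $r=\alpha-j$ and $r'=\beta-j$, and let $G_r=\det_{0\le a,b\le r-1}(e^\circ_{m'-1-a-b})$. If $r'<0$, the last row of this determinant vanishes. By Lemma~11(b), the series (1.12) has a pole of the full order $1+j(m-j)$ at $u_0$ if and only if
\[
\sum_{\alpha:\ r,r'\ge0}\pm q^{-\binom\alpha2}G_r\,u_0^{-\alpha}\ne0. \tag{6.2}
\]

We keep $q$ fixed, put $x=q/y$, and expand in descending powers of $y$. Then $u_0^{-1}$ is a non-zero constant times $y^{m'}$. By (3.1), $G_r$ is a non-zero constant times the Wronskian of $\sigma^a$ $(a<r')$ and $\sigma^bY^{-K}$ $(b<r)$ at $\sigma=y+q/y$, where $Y=y$. Equation (2.1) with $t=QY^{-K}$ reads
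\[
F_{a+1}Y^{-K}-F_a=Q^aY^{-K(a+1)}.
\]
As $r-K\le r'$, triangular column operations replace the functions $\sigma^bY^{-K}$ $(b<r)$ by the functions $\sigma^bY^{-K(a+1)}$ with $a\ge0$, $0\le b<K$ and $aK+b<r$. Their degrees $b-K(a+1)$ at infinity are negative and distinct. If $\rho$ is the remainder of $r$ modulo $K$, these degrees add up to $-\binom{r+1}2-\rho(K-\rho)$.

The Wronskian of $m'$ series with distinct degrees has as its degree their sum minus $\binom{m'}2$. Hence
\[
\deg_yG_r=\binom{r'}2-\binom{r+1}2-\rho(K-\rho)-\binom{m'}2=-rm'-\rho(K-\rho).
\]
The corresponding term of (6.2) thus has degree $jm'-\rho(K-\rho)$.

Exactly one $\alpha$ allowed by (1.9) is congruent to $j$ modulo $K$. It is at least as close to $m/2$ as $j$ is, so it has $r,r'\ge0$ and occurs in (6.2). Its term is the only one of degree $jm'$, and all other terms have smaller degree. This proves (6.2).
\end{proof}

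\section{Specialisations}

For $m\le k$, the residue classes with $\alpha=0$ or $\beta=0$ give products:
\begin{align*}
D_m(KN+1)&=\varepsilon(N,0)\,z^k(cf_{N+1})^m,\\
D_m(KN-m)&=(-1)^{\binom{m+1}2+Km}\varepsilon(N,m+1)\,(zcf_N)^m.
\end{align*}
Here is the complete answer for the first shift not covered by Theorem~1.

\begin{corollary}
Put $\Sigma_N=K\frac{x^K-y^K}{x-y}\sum_{i=1}^NQ^{N-i}f_i^2$. For $n=KN+1-\alpha\ge1$,
\[
D_2(n)=\varepsilon(N,\alpha)\times\begin{cases}
z^kc^2f_{N+1}^2,&\alpha=0\text{ and }k\ge2,\\
f_{N+1}^2-\zeta f_Nf_{N+1}-\zeta c\,\Sigma_N,&\alpha=1,\\
(-1)^kz\,(\zeta f_N^2-f_Nf_{N+1}+c\,\Sigma_N),&\alpha=2,\\
-z^2c^2f_N^2,&\alpha=3\text{ and }k\ge2.
\end{cases}
\]
In the remaining residue classes $D_2(n)=0$.
\end{corollary}

\begin{proof}
Use (1.7) for $\alpha\le1$ and (1.8) for $\alpha\ge2$. The recurrence for $F_N$ shows by induction that $F_NF_{N+1}'-F_N'F_{N+1}=T'\sum_{i=1}^NQ^{N-i}F_i^2$, and at $\xi=0$ this equals $\Sigma_N$.
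\end{proof}

We turn to Cigler's conjectures. Conjectures 1.3 and 3.1 of \cite{Ci1} assert the denominator and the numerator degree in (1.12) for the determinants (1.10), with $xy=1$ and with general $xy$, respectively. Conjecture~1.2 is the weaker statement with exponents $\binom mj$. Conjecture~2.1 asserts (1.12) with $k=0$, $xy=1$ and numerator degree $\binom{m+1}3+1$, for Motzkin paths whose level steps on the axis carry a weight of their own.

\begin{corollary}
Conjectures 1.2, 1.3, 3.1 and, for $m\ge1$, Conjecture 2.1 of \cite{Ci1} are true. In the last three, no factor of the denominator can be cancelled.
\end{corollary}

\begin{proof}
For the first three, put $z=0$ in Theorem~5, replace $u$ by $u/q^k$, and combine the factors with indices $j$ and $m-j$. For Conjecture~1.2, note that $1+j(m-j)\le\binom mj$.

For $k=0$, cutting a path at its last visit to each height gives $\sum_rS_rw^{r+1}=1/(G^{-1}-z)$, with $G$ as in the proof of Lemma~6. So $S_r$ is the generating function for Motzkin paths whose level steps on the axis have weight $x+y+z$. This gives Conjecture~2.1.

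By homogeneity, nothing is lost in putting $xy=1$. The numerators then have integer coefficients, because the series and the denominators do.
\end{proof}

Next we count paths without weights. The choice $z=1$, $x=y^{-1}=e^{\pi\sqrt{-1}/3}$ makes $S_r$ the number of Motzkin prefixes of length $r$ that start at height $k$. The choice $z=1$, $x=-y=\sqrt{-1}$ counts those without level steps.

\begin{corollary}
Assume $3\nmid K$ for the first choice and $2\nmid K$ for the second. On a residue class of depth $\mu\ge0$, the determinant $D_m(n)$ is a quasi-polynomial in $N$ of degree exactly $\mu(m-\mu)$, with period dividing $6$ and $4$, respectively. In particular, $\det_{0\le i,j\le n-1}(\MP_{i+j+m})$ is a quasi-polynomial in $n$ of degree exactly $\lfloor m^2/4\rfloor$.
\end{corollary}

\begin{proof}
We have $x^K\ne y^K$ and $c\ne0$, so Lemmas~10 and~11 can be specialised. This gives the periods and the upper bound for the degree.

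The coefficient of $\lambda^{\mu(m-\mu)}$ in $\Delta_\mu$ is a non-zero multiple of $y^{Km\lambda}\Psi(t)$ for a polynomial $\Psi$. Here $t=(x/y)^{K\lambda}$ runs through the cube roots of unity for the first choice, and through $\pm1$ for the second.

If $2\mu\le m$, then $\Psi=\Phi_{m,\mu}$. By Lemma~9, it vanishes neither at a non-real point nor at both $1$ and $-1$.

If $2\mu=m+1$, then Lemma~11(b) and symmetry give $\Psi=t^{\mu-1}(a+bt)$, where $a$ is a non-zero multiple of $y^{-K}-\eta$. Since $\eta=\pm1$ and $y^K$ is not real, we have $a\ne0$. So $\Psi$ vanishes for at most one of our values of $t$.
\end{proof}

Finally we put $x=y=1$. For $z=1$ the entries are then $S_r=\sum_{l=-k}^{k+1}\binom{2r}{r+l}$, see \cite[Eq.~(2.15)]{KY}. The value $z=-1$ reduces for $m\ge1$ to $z=0$ with shift $m-1$, by (2.4).

\begin{theorem}
Let $x=y=1$ and $z\in\mathbb C\setminus\{-1\}$. On a residue class of depth $\mu\ge0$, the expression $(-1)^{N\binom K2}D_m(n)$ is a polynomial in $N$. Its degree is $(2\mu+1)(m-\mu)$, unless $2\mu=m+1$ and $\zeta\ne1$, in which case it is larger by one.
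\end{theorem}

\begin{proof}
Write $2+\xi=2\cosh\phi$, so that $\phi^2=\xi+O(\xi^2)$. Then $F_\lambda=\sinh(K\lambda\phi)/\sinh(K\phi)$, whose coefficients are polynomials in $\lambda$. By (4.3) and (4.4), our expression is a polynomial in $N$. By Lemma~10, it has the same degree as $\Delta_\mu(\lambda)$.

We have $f_\lambda=\lambda$ and $F_{\lambda-1}/F_\lambda=\cosh K\phi-\sinh K\phi\,\coth K\lambda\phi$. Let $\theta\coth\theta=\sum_pg_p\theta^{2p}$, so that $g_p=4^pB_{2p}/(2p)!$ in terms of Bernoulli numbers. Then
\[
e_0=1-\eta-\lambda^{-1},\qquad e_p=-g_pK^{2p}\lambda^{2p-1}+O(\lambda^{2p-2})\quad(p\ge1).
\]
Suppose that $2\mu\le m$, so that $e_0$ does not occur in $\Delta_\mu$, or that $\eta=1$. Then
\[
\Delta_\mu(\lambda)=(-1)^\mu K^{2\mu(m-\mu)}\det_{0\le i,j\le\mu-1}(g_{m-1-i-j})\cdot\lambda^{(2\mu+1)(m-\mu)}+\text{lower terms}.
\]
For $p\ge1$ we have $(-1)^{p-1}g_p=2\sum_{r\ge1}(\pi r)^{-2p}$. So if $2\mu\le m$, the matrix $\big((-1)^{m-i-j}g_{m-1-i-j}\big)$ is positive definite. If $2\mu=m+1$, it is a positive definite matrix bordered by one row and one column with corner entry $-1$, and the Schur complement is negative. In both cases the determinant is non-zero.

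There remains the case $2\mu=m+1$ and $\eta=1/\zeta\ne1$. The constant $1-\eta$ in the corner entry now adds the term $(1-\eta)\Delta_{\mu-1}(\lambda)$. Its degree is $(2\mu-1)\mu=(2\mu+1)(m-\mu)+1$.
\end{proof}

For $z=0$ and $m=k$, Theorem~16 concerns the Hankel determinants of the $2K$-th convolution power of the Catalan numbers. On the class $n=KN-\alpha$ with $0\le\alpha\le k$, they are, up to sign, polynomials in $N$ of degree $(2\mu+1)(k-\mu)$, where $\mu=\min(\alpha,k-\alpha)$. Behaviour of this kind was observed experimentally in \cite{Ci2,WX}.

We have not determined the exact degrees when $x^K=y^K$ but $x\ne y$, which includes the two cases excluded in Corollary~15. Formula (4.3) still evaluates the determinants there.

\end{document}
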